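\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Perfect Matchings in Bipartite Hypergraphs:\\ Unbounded Uniformity and Haxell's Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haxell proved that an $r$-uniform bipartite hypergraph $(A,B,E)$ has a perfect matching if, for every $S\subseteq A$, more than $(2r-3)(|S|-1)$ vertices of $B$ are needed to hit the edges at $S$. Annamalai showed how to find the matching when the factor $2r-3$ is raised to $2r-3+\epsilon$, in a running time whose exponent is a polynomial in $r/\epsilon$. When $r$ is part of the input, polynomial time is known for a factor of order $r^2$.

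We give a deterministic algorithm that runs in polynomial time, for unbounded $r$, when the factor is $4r^{1+\delta}$ for any fixed $\delta>0$. Its exponent is $O(\epsilon^{-1}\log r)$ for the factor $(2+\epsilon)r$, and $O(\epsilon^{-1}r\log r)$ for the factor $2r-3+\epsilon$. On hypergraphs without Berge cycles of length $3$, $5$ or $7$ it needs no slack: for each fixed $r\ge3$ it runs in polynomial time under Haxell's own condition, and even when the factor is lowered to $2r-3-(r-1)/100$.
\end{abstract}

\medskip
\noindent
{\small \textbf{Keywords:} bipartite hypergraphs, Haxell's condition, alternating trees, potential functions.}

\section{Introduction}
For bipartite graphs, existence and computation go together. Hall's condition tells us when one side can be matched into the other, and the search for augmenting paths quickly produces either the matching or a set that violates the condition. Many problems in allocation and routing call for a more general kind of assignment, in which each client needs a whole bundle of resources. For these there is an analog of Hall's theorem, but its algorithmic side is much less well understood.

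An $r$-uniform bipartite hypergraph $H=(A,B,E)$ has two disjoint vertex sets $A$ and $B$, and each of its edges consists of one vertex of $A$ and $r-1$ vertices of $B$. A perfect matching is a set of disjoint edges that covers $A$. Put $n=|A|$ and $m=|E|$. For $S\subseteq A$, let $E_S$ be the set of edges that meet $S$, and let $\tau(E_S)$ be the least size of a subset of $B$ that meets all of them. We say that $H$ has \emph{expansion} $\varphi$ if
\[
\tau(E_S)>\varphi\,(|S|-1)\quad\forall S\subseteq A .
\]

\begin{theorem}[Haxell~\cite{Hax95}]\label{thm:haxell}
Every $r$-uniform bipartite hypergraph with expansion $2r-3$ has a perfect matching.
\end{theorem}

The constant cannot be lowered in general. The proof is a local search that may take exponentially many steps. Annamalai made it efficient at the price of a small amount of slack.

\begin{theorem}[Annamalai~\cite{Ann18}]\label{thm:annamalai}
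For fixed $r\ge2$ and $\epsilon>0$, a perfect matching in an $r$-uniform bipartite hypergraph with expansion $2r-3+\epsilon$ can be found in polynomial time.
\end{theorem}

The exponent of the running time is a polynomial in $r/\epsilon$, and Annamalai asked whether the running time can be made polynomial in $r$ or in $1/\epsilon$. The dependence on $r$ matters in applications such as disjoint paths in expanders, where an edge of $H$ represents a path and $r$ grows with the input. With this application in mind, Buci\'c, He, Huang and Saranurak removed $r$ from the exponent by assuming quadratic expansion.

\begin{theorem}[\cite{BHHS25}]\label{thm:bhhs}
If $\tau(E_S)\ge4(r-1)^2|S|$ for all $S\subseteq A$, then a perfect matching can be found in polynomial time, with $r$ part of the input.
\end{theorem}

\paragraph{Our results} Our main theorem gives a trade-off between expansion and running time. Throughout the paper, the constants in $O(\cdot)$ are absolute.

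\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes an $r$-uniform bipartite hypergraph, $r\ge2$, and a number $0<\eta\le r$, runs in time
\[
m\cdot r^{O(1)}\cdot n^{O(\log r/\log(1+\eta))},
\]
and returns either a perfect matching, or a set $S\subseteq A$ together with a set of at most $(1+\eta)(2r-3)(|S|-1)$ vertices of $B$ that hits $E_S$.
\end{theorem}

The choices $\eta=\lfloor r^\delta\rfloor$, $\eta=\epsilon/2$ and $\eta=\epsilon/(2r-3)$ give the following.

\begin{corollary}\label{cor:main}
Let $0<\delta,\epsilon\le1$. A perfect matching can be found in time $m\,r^{O(1)}n^{c}$, where
\begin{enumerate}[(i)]
\item $c=O(1/\delta)$ if the expansion is $4r^{1+\delta}$;
\item $c=O(\epsilon^{-1}\log r)$ if the expansion is $(2+\epsilon)r$;
\item $c=O(\epsilon^{-1}r\log r)$ if the expansion is $2r-3+\epsilon$.
\end{enumerate}
\end{corollary}

Part (i) lowers the expansion needed for polynomial time from the order $r^2$ of Theorem~\ref{thm:bhhs} to $r^{1+\delta}$. This is within a factor $O(r^\delta)$ of what is needed for the matching to exist. Part (iii) is Theorem~\ref{thm:annamalai} with a smaller exponent.

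Our second theorem reaches Haxell's threshold, and passes it, for two classes of hypergraphs. A \emph{Berge cycle} of length $g$ consists of distinct edges $e_1,\dots,e_g$ and distinct vertices $v_1,\dots,v_g$ with $v_i\in e_i\cap e_{i+1}$, where $e_{g+1}=e_1$. We also use a robust version of $\tau$. Let $\tau_s(E_S)$ be the least size of a set $C\subseteq B$ such that, for each $a\in S$ separately, the edges at $a$ that miss $C$ can be hit by at most $s$ further vertices of $B$. Thus $\tau_0=\tau$.

\begin{theorem}\label{thm:below}
Let $r\ge3$ and $\varphi=2r-3-(r-1)/100$. Let $H$ be an $r$-uniform bipartite hypergraph such that either
\begin{enumerate}[(a)]
\item $H$ has expansion $\varphi$ and no Berge cycle of length $3$, $5$ or $7$, or
\item $\tau_{3(r-1)}(E_S)>\varphi\,(|S|-1)$ for all $S\subseteq A$.
\end{enumerate}
Then $H$ has a perfect matching, and one can be found deterministically in time $m\,r^{O(1)}n^{O(\log r)}$.
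\end{theorem}

Here even the existence of the matching is not covered by Theorem~\ref{thm:haxell}. For arbitrary hypergraphs with expansion exactly $2r-3$, we do not obtain a perfect matching in polynomial time. Our algorithm does give the following weaker conclusion.

\begin{theorem}\label{thm:almost}
In an $r$-uniform bipartite hypergraph with expansion $2r-3$, a matching that misses at most $2n\log r/\log n$ vertices of $A$ can be found in polynomial time, with $r$ part of the input.
\end{theorem}

\paragraph{Context} Haxell's argument grows an alternating tree from an unmatched vertex. The tree contains edges that we would like to put in the matching, together with the matching edges that block them. The vertices of $A$ in the blocking edges then look for edges of their own. Each blocking edge brings one new vertex of $A$ and accounts for at most $2r-3$ vertices of $B$, so Haxell's condition always supplies another edge. When this edge is unblocked, it is swapped into the matching and the later part of the tree is thrown away. Progress is measured lexicographically.

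Pol\'a\v{c}ek and Svensson~\cite{PS16} arranged the tree in logarithmically many layers, which gives quasi-polynomial time in the allocation setting. The polynomial-time algorithms~\cite{AKS17,Ann18,GH20,BHHS25} add \emph{lazy updates}: the later layers are thrown away only when a fixed fraction of some layer can be improved at once. Laziness leaves unused edges around, and the hitting set must pay for these edges and their blockers. This costs up to $(r-1)^2$ vertices each, against a budget of order $r$ for each vertex of $A$. Accordingly, the growth per layer guaranteed in~\cite{Ann18} is only a factor $1+\Theta(\epsilon/r^2)$.

\paragraph{Our Techniques} We keep the layers and Annamalai's degree bound, but we make every update at once and never discard a whole layer. After an update we remove only the edges that conflict with it, along with their descendants. The degree bound makes this damage small if an edge in layer $j$ has weight about $W^{-j}$, for a suitable $W=r^{O(1)}$. A single weighted sum then replaces the lexicographic signature. It shows that a search with $L$ layers ends after $n\,r^{O(L)}$ steps. When it ends, no unused edges are left to pay for, so the layers grow by a factor $1+\eta/2$ regardless of $r$. This proves Theorem~\ref{thm:main}.

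For Theorem~\ref{thm:below} we also allow edges in different branches to intersect, provided that their layers are close. The tentative edges of the last few layers can then be left out of the hitting set, which creates slack when they have one blocker each. Edges with several blockers create slack anyway. To keep the overlaps from undoing progress, the blockers of such an edge wait a few layers before they look for edges of their own.

\subsection{Related work}
Asadpour, Feige and Saberi~\cite{AFS12} brought Haxell's argument to restricted max-min fair allocation. Lazy updates were introduced for that problem by Annamalai, Kalaitzis and Svensson~\cite{AKS17}, and were developed further by Cheng and Mao~\cite{CM19} and by Davies, Rothvoss and Zhang~\cite{DRZ20}. Giving different lengths to two kinds of tree edges is an idea from~\cite{PS16}. There the kind of an edge depends on its size, whereas here it depends on its current number of blockers. Local search guided by an auxiliary potential is familiar from set packing; see Berman~\cite{Ber00}.

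Graf and Haxell~\cite{GH20} extended Theorem~\ref{thm:annamalai} to independent transversals, and Hajebi and Haxell~\cite{HH26} extended it to reconfiguration. Both need slack, and both have exponents that depend on $r$ and $\epsilon$. The algorithm of~\cite{BHHS25} runs in almost-linear time for expansion $\omega(r^2)$, and we do not improve on it in that range.

For conditions on degrees, local sparsity is known to improve Haxell-type constants. See Loh and Sudakov~\cite{LS07} for independent transversals, and Delcourt and Postle~\cite{DP22} for bipartite hypergraphs. Their proofs are probabilistic and assume large degrees. Theorem~\ref{thm:below} is a result in the same spirit for the hitting set condition.

\section{Preliminaries}\label{sec:prelim}
Fix an $r$-uniform bipartite hypergraph $H=(A,B,E)$, given with its bipartition. We assume that $n\ge2$ and that no vertex is isolated, so that $n\le m$. (An isolated vertex of $B$ can be deleted, and an isolated vertex of $A$ violates all our hypotheses.) For an edge $e$, let $a(e)$ be its vertex in $A$, called its \emph{owner}, and let $B(e)=e\cap B$. For $F\subseteq E$, let $B(F)=\bigcup_{e\in F}B(e)$. Two edges \emph{overlap} if they share a vertex of $B$. In particular, every edge overlaps itself.

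Let $M$ be a matching, that is, a set of disjoint edges. The vertices of $A$ that $M$ leaves uncovered are the \emph{roots}, and $R$ is the set of roots.

\begin{definition}[Blockers, links and forks]
The \emph{blockers} of an edge $e$ are the edges of $M$ that overlap it. They form a set $Y(e)$ of size at most $r-1$. We call $e$ a \emph{link} if $|Y(e)|=1$ and a \emph{fork} if $|Y(e)|\ge2$.
\end{definition}

\paragraph{Parameters} The algorithm has three positive integer parameters: the depth $L$, the degree bound $U$ and the delay $q$. We use $q=4$ for Theorem~\ref{thm:below} and $q=1$ otherwise.

\begin{definition}[Alternating forest]\label{def:forest}
An alternating forest $T$ for $M$ is a set $X\subseteq E\setminus M$ with a \emph{level} $\lambda(x)\in\{0,\dots,L\}$ for each $x\in X$, subject to conditions (T1)--(T4) below.
\begin{enumerate}
\item[(T1)] The sets $Y(x)$, $x\in X$, are nonempty and pairwise disjoint.
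\end{enumerate}
For $x\in X$ and $y\in Y(x)$, we call $x$ the \emph{parent} of the vertex $a(y)$. The \emph{vertices of $T$} are the roots and the vertices that have a parent. Each has a \emph{release level}
\[
h(a)=\begin{cases}
0&\text{if $a$ is a root,}\\
\lambda(x)+1&\text{if the parent $x$ of $a$ is a link,}\\
\lambda(x)+q&\text{if the parent $x$ of $a$ is a fork.}
\end{cases}
\]
\begin{enumerate}
\item[(T2)] For each $x\in X$, the owner $a(x)$ is a vertex of $T$, and $h(a(x))\le\lambda(x)$.
\end{enumerate}
The \emph{ancestors} of a vertex $a$ of $T$ are its parent $x_1$, the parent $x_2$ of $a(x_1)$, and so on. By (T2) their levels strictly decrease, and
\begin{equation}\label{eq:anc}
\lambda(x_t)\le h(a)-t .
\end{equation}
The ancestors of an edge are those of its owner. An edge of $X$ is a \emph{descendant} of each of its ancestors.
\begin{enumerate}
\item[(T3)] Each vertex of $A\cup B$ lies in at most $U$ edges of $X$ on each level.
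\item[(T4)] If two edges of $X$ overlap, then their levels differ by less than $q$ and neither is an ancestor of the other.
\end{enumerate}
\end{definition}

Let $X_j$ be the set of edges of level $j$, and let $Y_j$ be the set of their blockers. Both are empty for $j<0$ and for $j>L$. A subscript $\le j$ denotes the union, or the sum, over all levels up to $j$.

\paragraph{Intuition} An edge of $X$ is waiting to enter the matching, and the owners of its blockers are trying to make way for it. If such an owner finds an unblocked edge, the change passes upward through links until it reaches a root or a fork. In the first case the matching grows. In the second case the fork loses a blocker. The edges that have just entered the matching are at least $q$ levels deeper than that fork, so by (T4) they can disturb only edges that are deeper than the fork.

\section{The Augmenting Algorithm}\label{sec:alg}
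\subsection{Addable Edges and the Prune Subroutine}
Let $T$ be an alternating forest and $0\le j\le L$. Define
\begin{align*}
S_j&=\{\,a \text{ a vertex of }T \mid h(a)\le j\text{ and $a$ lies in fewer than $U$ edges of }X_j\,\},\\
C_j&=B(Y_{\le j})\ \cup\ B(X_{\le j-q})\ \cup\ \{\,b\in B\mid b\text{ lies in $U$ edges of }X_j\,\}.
\end{align*}
An edge $e\in E$ is \emph{addable at level $j$} if $a(e)\in S_j$, $e\cap C_j=\emptyset$, and $e$ overlaps no ancestor of $a(e)$.

For $Z\subseteq X$, the subroutine $\textbf{Prune}(Z)$ deletes from $X$ the edges of $Z$ and all their descendants. Every surviving edge keeps its ancestors, so the result is again an alternating forest for $M$.

\subsection{Main Algorithm}
The input is a matching $M$ that is not perfect.

\paragraph{Initialization} Set $X\gets\emptyset$.

\paragraph{Main Loop} If no edge is addable at any level $0,\dots,L$, stop and report that the search is \emph{stuck}. Otherwise choose any level $j$ and any edge $e$ that is addable at level $j$, perform the step below that applies, and repeat.

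\begin{enumerate}[(I)]
\item \textbf{Building step}, if $Y(e)\ne\emptyset$.
\begin{enumerate}[(a)]
\item Let $Z$ be the set of edges of $X$ of level greater than $j$ that overlap $e$ or share a blocker with $e$. Call $\textbf{Prune}(Z)$.
\item Add $e$ to $X$ with $\lambda(e)=j$.
\end{enumerate}
\item \textbf{Collapse step}, if $Y(e)=\emptyset$.
\begin{enumerate}[(a)]
\item Put $e_0=e$. As long as $a(e_t)$ has a parent and this parent is a link, call the parent $e_{t+1}$. Let $e_s$ be the last edge obtained.
\item Form $M'$ from $M$ by removing the edges that cover $a(e_0),\dots,a(e_s)$ and inserting $e_0,\dots,e_s$. If $a(e_s)$ is a root, stop and return $M'$.
\item Otherwise let $Z$ be the set of edges of $X$ that are owned by $a(e_s)$ or overlap one of $e_0,\dots,e_s$. Call $\textbf{Prune}(Z)$, and then set $M\gets M'$.
\end{enumerate}
\end{enumerate}

The level of an edge never changes while it is in $X$. To find a perfect matching, we start from $M=\emptyset$ and call the augmenting algorithm until $M$ is perfect or the search is stuck.

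\section{Analysis}\label{sec:analysis}
We first check that the two steps are legal. We then show that, under our hypotheses, the search cannot be stuck when $L$ is large enough. Termination is the subject of Section~\ref{sec:potential}.

\begin{proposition}\label{prop:build}
A building step at level $j$ produces an alternating forest. Its set $Z$ has no edge of level at most $j$, and at most $2rU$ edges on each other level.
\end{proposition}
\begin{proof}
On each level, at most $(r-1)U$ edges overlap $e$, by (T3), and at most $r-1$ edges share a blocker with $e$, by (T1). This proves the claim about $Z$. In particular, no edge of level at most $j$ is pruned.

If $a(e)$ is matched, then its matching edge lies in $Y_{\le j}$, because $h(a(e))\le j$. Since $e$ misses $B(Y_{\le j})$, it follows that $e\notin M$ and that $Y(e)\cap Y_{\le j}=\emptyset$. The deeper edges that share a blocker with $e$ have been pruned. Hence (T1) holds, and $e$ has no descendants. Condition (T2) holds because $a(e)\in S_j$ and the ancestors of $a(e)$ survive. Condition (T3) follows from the definitions of $S_j$ and $C_j$. Finally, a surviving edge that overlaps $e$ has level at most $j$ by the choice of $Z$. It has level greater than $j-q$, and is not an ancestor of $e$, because $e$ is addable. So (T4) holds.
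\end{proof}

\begin{proposition}\label{prop:collapse}
In a collapse step, $M'$ is a matching that covers $a(e_s)$ and all vertices of $A$ covered by $M$. Suppose that $a(e_s)$ is not a root. Let $x^*$ be its parent, and let $i=\lambda(x^*)$. Then:
\begin{enumerate}[(i)]
\item $Z$ has no edge of level at most $i$, and at most $2drU$ edges of level $i+d$ for each $d\ge1$;
\item $x^*$ survives and loses exactly one blocker, and all other surviving edges keep the same blockers;
\item the step produces an alternating forest for $M'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\lambda(e_0)=j$. Then $\lambda(e_0)>\lambda(e_1)>\dots>\lambda(e_s)$, and the owners of these edges are distinct. Each $e_t$ is an ancestor of $e_0,\dots,e_{t-1}$. So no two of these edges overlap, by (T4) and the addability of $e_0$. Let $y_t$ be the edge of $M$ that covers $a(e_t)$, if there is one. We have $Y(e_0)=\emptyset$ and $Y(e_{t+1})=\{y_t\}$ for $t<s$. Thus every edge of $M$ that meets an inserted edge is removed, and $M'$ is a matching that covers the stated vertices.

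Now suppose that $a(e_s)$ is not a root. By the choice of $s$, its parent $x^*$ is a fork. Hence $\lambda(e_t)\ge h(a(e_s))=i+q$ for all $t$.

(i) The vertex $a(e_s)$ owns no edge of level at most $i$, and at most $U$ edges on each other level. If $x\in X$ overlaps $e_t$, then
\[
\lambda(x)>\lambda(e_t)-q\ge i .
\]
The strict inequality is (T4) for $t\ge1$, and it follows from $e_0\cap C_j=\emptyset$ for $t=0$. If $\lambda(x)=i+d$, this says that $i+q\le\lambda(e_t)<i+q+d$, which holds for at most $d$ values of $t$. By (T3), $Z$ therefore has at most $U+d(r-1)U\le2drU$ edges of level $i+d$.

(ii) By (i), $x^*$ survives. No surviving edge overlaps any $e_t$, so none gains a blocker and none belongs to $M'$. For $t<s$, the only edge of $X$ blocked by $y_t$ is $e_{t+1}$, which is pruned. The only edge of $X$ blocked by $y_s$ is $x^*$.

(iii) Since $x^*$ was a fork, it still has a blocker, and (T1) follows from (ii). The vertex $a(e_s)$ leaves the forest, but it owns no surviving edge. Every other non-root vertex of the pruned forest keeps its parent. Its release level changes only if the parent is $x^*$ and $x^*$ has become a link, and then it does not increase. So (T2) holds. The ancestor relation among the surviving edges is unchanged, so (T3) and (T4) are inherited.
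\end{proof}

Next we describe a stuck search.

\begin{lemma}\label{lem:stuck}
Suppose that the search is stuck, and let $0\le j\le L$.
\begin{enumerate}[(i)]
\item If $q=1$, then $C_j$ hits $E_{S_j}$.
\item If $q=4$, then $\tau_{3(r-1)}(E_{S_j})\le|C_j|$.
\item If $q=4$ and $H$ has no Berge cycle of length $3$, $5$ or $7$, then $C_j$ hits $E_{S_j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\in S_j$ have ancestors $x_1,x_2,\dots$, and let $e$ be an edge at $a$ that misses $C_j$. Since $e$ is not addable, it overlaps some $x_g$. By \eqref{eq:anc} we have $B(x_t)\subseteq C_j$ for $t\ge q$, so $1\le g\le q-1$. For $q=1$ this is impossible, which proves (i). For $q=4$, it shows that the first three ancestors of $a$ provide at most $3(r-1)$ vertices that hit every such $e$. This proves (ii).

For (iii), let $y_1\in Y(x_1)$ be the matching edge of $a$. For $2\le t\le g$, let $y_t\in Y(x_t)$ be the matching edge of $a(x_{t-1})$. Choose $b_t\in B(y_t)\cap B(x_t)$ and $b\in B(x_g)\cap B(e)$. In the cyclic sequence
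\[
e,\ y_1,\ x_1,\ \dots,\ y_g,\ x_g ,
\]
consecutive edges share the vertices $a(y_1),b_1,\dots,a(y_g),b_g,b$. The $x_t$ are distinct edges outside $M$, and by (T1) the $y_t$ are distinct edges of $M$. Each $b_t$ lies in $B(Y_{\le j})\subseteq C_j$, while $e$ misses $C_j$. Hence $e$ differs from the other edges, and $b$ differs from all $b_t$. The remaining vertices are distinct because $M$ is a matching. We have found a Berge cycle of length $2g+1\in\{3,5,7\}$, a contradiction.
\end{proof}

We now compare the sizes of $S_j$ and $C_j$. Let $\ell_j$ be the number of links in $X_j$, and let $f_j$ be the total number of blockers of the forks in $X_j$. Put
\[
n_j=\ell_j+f_j=|Y_j|,\qquad N_j=n_{\le j}.
\]
Note that $|X_j|\le n_j$ and $N_j\le|M|<n$.

\begin{lemma}\label{lem:count}
Let $k=r-1$. For $0\le j\le L$,
\begin{align}
|S_j|&\ge|R|+\ell_{\le j-1}+f_{\le j-q}-n_j/U,\label{eq:S}\\
|C_j|&\le(2k-1)N_j,\label{eq:C1}\\
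|C_j|&\le kN_j+(k-1)\,\ell_{\le j-q}+\tfrac{k-2}{2}\,f_{\le j-q}+kn_j/U.\label{eq:C2}
\end{align}
\end{lemma}
\begin{proof}
Exactly $|R|+\ell_{\le j-1}+f_{\le j-q}$ vertices have release level at most $j$. At most $|X_j|/U$ of them lie in $U$ edges of $X_j$. This gives \eqref{eq:S}.

We have $|B(Y_{\le j})|=kN_j$. An edge with $d$ blockers has at most $k-d$ vertices of $B$ outside them, because the blockers are disjoint. Since $C_j\subseteq B(X_{\le j}\cup Y_{\le j})$ and $|X_{\le j}|\le N_j$, we get \eqref{eq:C1}. For a fork we have $2\le d\le k$, and so $k-d\le d(k-2)/2$. Also, at most $k|X_j|/U$ vertices of $B$ lie in $U$ edges of $X_j$. Adding up the three parts of $C_j$ gives \eqref{eq:C2}.
\end{proof}

The next two lemmas show that the levels of a stuck forest would have to grow geometrically.

\begin{lemma}\label{lem:growth1}
Let $0<\eta\le r$, $q=1$, $U=r+1$ and $L=\lceil\log n/\log(1+\eta/2)\rceil$. If the search is stuck, then some $j\in\{0,\dots,L\}$ satisfies
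\[
|C_j|\le(1+\eta)(2r-3)(|S_j|-1).
\]
\end{lemma}
\begin{proof}
Suppose not. By \eqref{eq:S}, \eqref{eq:C1}, $|R|\ge1$ and $U\ge1+\eta$, each $j\in\{0,\dots,L\}$ satisfies
\[
N_j>(1+\eta)(N_{j-1}-n_j/U)\ge(1+\eta)N_{j-1}-n_j .
\]
That is, $2n_j>\eta N_{j-1}$. For $j=0$ this gives $N_0\ge1$, and for $j\ge1$ it gives $N_j\ge(1+\eta/2)N_{j-1}$. Hence $N_L\ge(1+\eta/2)^L\ge n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:growth2}
Let $r\ge3$, $\varphi=2r-3-(r-1)/100$, $q=4$, $U=60$ and $L=\lceil20\ln(100n)\rceil$. If the search is stuck, then some $j\in\{0,\dots,L\}$ satisfies $|C_j|\le\varphi\,(|S_j|-1)$.
\end{lemma}
\begin{proof}
Suppose not, and put $k=r-1\ge2$, so that $\varphi=2k-1-k/100$. By \eqref{eq:S}, for $0\le j\le L$,
\[
|C_j|>(2k-1)(\ell_{\le j-1}+f_{\le j-4})-\frac{k}{100}N_{j-1}-\frac{2k}{U}n_j .
\]
Comparing this with \eqref{eq:C2} and cancelling common terms, we obtain
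\[
k\Bigl(1+\frac3U\Bigr)n_j+k(f_{j-1}+f_{j-2}+f_{j-3})+\frac{k}{100}N_{j-1}
>(k-1)(\ell_{j-1}+\ell_{j-2}+\ell_{j-3})+\frac k2f_{\le j-4}.
\]
The right side is the slack, which comes from recent links and from old forks. Divide by $k$ and use $(k-1)/k\ge1/2$:
\begin{equation}\label{eq:rec}
1.05\,n_j+f_{j-1}+f_{j-2}+f_{j-3}+\frac{N_{j-1}}{100}
>\frac12\bigl(\ell_{j-1}+\ell_{j-2}+\ell_{j-3}+f_{\le j-4}\bigr).
\end{equation}
For $j=0$ this gives $n_0\ge1$. The right side of \eqref{eq:rec} is always less than $n/2$. So the inequality also holds for $j>L$ once we add $n/2$ to its left side.

Let $z=0.95$, $\Lambda=\sum_j\ell_jz^j$ and $F=\sum_jf_jz^j$. Then $\Lambda+F\ge n_0\ge1$. Multiply the $j$th inequality by $z^j$ and sum over all $j\ge0$:
\[
\Bigl(1.05+\frac{z}{100(1-z)}\Bigr)(\Lambda+F)+(z+z^2+z^3)F+\frac{n\,z^{L+1}}{2(1-z)}
\ \ge\ \frac{z+z^2+z^3}{2}\,\Lambda+\frac{z^4}{2(1-z)}\,F .
\]
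Since $2.7<z+z^2+z^3<3$ and $z^4>0.8$, it follows that
\[
1.25\,\Lambda+4.25\,F+10\,n\,z^{L+1}\ \ge\ 1.35\,\Lambda+8F .
\]
Therefore $100\,n\,z^{L+1}\ge\Lambda+F\ge1$. But $z^{L+1}<e^{-L/20}\le1/(100n)$, a contradiction.
\end{proof}

\section{The Potential Function}\label{sec:potential}
It remains to bound the number of iterations. Put $W=10r^2U$. Define the \emph{weight} of an edge $x\in X$, and the \emph{potential} of the forest, by
\[
w(x)=\bigl(r-|Y(x)|\bigr)\,W^{-\lambda(x)},\qquad \Phi=\sum_{x\in X}w(x).
\]
Since $1\le|Y(x)|\le r-1$, we have $W^{-\lambda(x)}\le w(x)\le rW^{-\lambda(x)}$. As $|X|\le n$, it follows that $0\le\Phi\le rn$.

\begin{lemma}\label{lem:subtree}
An edge $x\in X$ and its descendants have total weight at most $2rW^{-\lambda(x)}$.
\end{lemma}
\begin{proof}
We use downward induction on $i=\lambda(x)$. The edge $x$ is the parent of fewer than $r$ vertices. Each of them owns no edge of level at most $i$, and at most $U$ edges on each deeper level. Every descendant of $x$ is one of these edges or a descendant of one. The total weight is therefore at most
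\[
rW^{-i}+\sum_{d\ge1}rU\cdot2rW^{-i-d}=rW^{-i}\Bigl(1+\frac{2rU}{W-1}\Bigr)\le2rW^{-i}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:increase}
Every iteration in which the algorithm does not stop increases $\Phi$ by at least $W^{-L}/2$.
\end{lemma}
\begin{proof}
In a building step, let $i$ be the level of the new edge. In a collapse step, let $i$ be the level of the fork $x^*$ that loses a blocker. By Propositions~\ref{prop:build} and~\ref{prop:collapse}, in both cases $Z$ has no edge of level at most $i$, and at most $2drU$ edges of level $i+d$. By Lemma~\ref{lem:subtree}, pruning lowers $\Phi$ by at most
\[
\sum_{d\ge1}2drU\cdot2rW^{-i-d}=4r^2U\,\frac{W}{(W-1)^2}\,W^{-i}\le\frac{4r^2U}{W-2}\,W^{-i}\le\frac12W^{-i}.
\]
A building step then adds an edge of weight at least $W^{-i}$, and a collapse step raises $w(x^*)$ by $W^{-i}$. No other weight changes. The net gain is at least $W^{-i}/2\ge W^{-L}/2$.
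\end{proof}

\begin{lemma}\label{lem:time}
Let $q\le4$. Starting from the empty matching, repeated calls to the augmenting algorithm reach a perfect matching or a stuck search in time $m\,n^2(rU)^{O(L)}$.
\end{lemma}
\begin{proof}
A call that is not stuck enlarges the matching, so there are at most $n$ calls. By Lemma~\ref{lem:increase}, each has at most $2rnW^L+1$ iterations. For a given $j$, the sets $S_j$ and $C_j$ can be computed in time $O(rm)$. An edge at $a\in S_j$ that misses $C_j$ needs to be tested only against the first $q-1$ ancestors of $a$. So one iteration takes time $m\,(rL)^{O(1)}$, including the updates of $X$ and $M$.
\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the parameters of Lemma~\ref{lem:growth1}. If no search is stuck, we obtain a perfect matching. Otherwise we return the pair $(S_j,C_j)$ given by that lemma. By Lemma~\ref{lem:stuck}(i), $C_j$ hits $E_{S_j}$.

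Since $(1+\eta/2)^2\ge1+\eta$, we have $L\le1+2\log n/\log(1+\eta)$. By Lemma~\ref{lem:time} the running time is
\[
m\,n^2r^{O(L)}=m\,r^{O(1)}n^{2+O(\log r/\log(1+\eta))}.
\]
The term $2$ in the exponent is absorbed, because $\eta\le r$ implies $\log r/\log(1+\eta)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Use the parameters of Lemma~\ref{lem:growth2}. If some search were stuck, there would be a level $j$ with $|C_j|\le\varphi\,(|S_j|-1)$. This contradicts hypothesis (a) by Lemma~\ref{lem:stuck}(iii), and hypothesis (b) by Lemma~\ref{lem:stuck}(ii). So the algorithm finds a perfect matching. As $U=60$ and $L=O(\log n)$, Lemma~\ref{lem:time} gives the stated running time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Take $q=U=1$ and $L=\lceil\log n/\log r\rceil$. Then $r^L\le rn$, so the running time is polynomial. Suppose that a search is stuck. By Lemma~\ref{lem:stuck}(i) and the expansion of $H$, we have $|C_j|>(2r-3)(|S_j|-1)$ for $0\le j\le L$. By \eqref{eq:S} and \eqref{eq:C1},
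\[
N_j>|R|-1+N_{j-1}-n_j ,
\]
and hence $2n_j\ge|R|$. Summing over $j$ gives $|R|\le2n/L\le2n\log r/\log n$. We return the current matching.
\end{proof}

\section{Conclusion and Open Problems}
An alternating tree search with bounded depth and bounded degree does not need lazy updates to be efficient. It is enough to keep the parts of the tree that an update leaves intact. This lowers the expansion needed for polynomial time to $O(r^{1+\delta})$. Allowing different branches to overlap removes the need for slack on hypergraphs without short odd cycles.

The strongest statement one could hope for is an algorithm that is polynomial in the size of the input for all hypergraphs with expansion $2r-3$. We have not proved this, and the question raised in~\cite{Ann18} remains open in general. Two features of our analysis stand in the way. Each level costs a factor $r^{O(1)}$, even when the forest grows only by a constant factor. Moreover, a link creates no slack if edges at the vertices just below it meet it in all its unmatched vertices. This leaves two separate questions.

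\begin{question}
Is there an absolute constant $c$ such that expansion $cr$ allows a perfect matching to be found in polynomial time, with $r$ part of the input?
\end{question}

\begin{question}
For fixed $r\ge3$, can a perfect matching be found in polynomial time in every $r$-uniform bipartite hypergraph with expansion $2r-3$?
\end{question}

\end{document}
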